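\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\co}{co}

\title[Approximately convex minimization on convex bodies]
{Minimization of approximately convex functions on arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much adversarial noise can be tolerated when a
Lipschitz convex function is minimized from its values on an arbitrary
convex body. This solves a problem of Li and Risteski: at fixed
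accuracy, some $n$-dimensional bodies tolerate about $\sqrt n$ times
less noise than the Euclidean ball.
\end{abstract}

\maketitle

\section*{Introduction}

Our subject is the minimization of functions which are uniformly close
to convex ones. Let $K$ be a convex body contained in the Euclidean
unit ball $B$ of $\R^n$, and let $f:K\to\R$ be convex and
$1$-Lipschitz. We know $K$, but our only access to $f$ is to evaluate,
at points of $K$, a function $\varphi$ such that
$$
|\varphi(x)-f(x)|\leq\delta\qquad(x\in K).
$$
We want to find $x\in K$ with $f(x)\leq\min f+\e$. How large can
$\delta$ be if the number of evaluations is to be polynomial in $n$ and
$1/\e$?

Belloni, Liang, Narayanan and Rakhlin \cite{blnr} showed that simulated
annealing tolerates noise of order $\e/n$. Singer and Vondr\'ak
\cite{sv} obtained impossibility results for noise slightly above
$n^{-1/2}$. Then Li and Risteski \cite{lr} found the threshold for
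well-rounded bodies, those containing a ball of fixed radius. Up to
logarithmic factors it is
\begin{equation}\label{eq:lr}
\max\left\{\frac{\e}{n},\ \frac{\e^2}{\sqrt n}\right\}.
\end{equation}
Estimates for the ball with an explicit dependence on the number of
evaluations can be found in \cite{pptg}. The guarantee for the
algorithm behind the second term of \eqref{eq:lr} deteriorates with the
inradius of $K$, and in the final section of \cite{lr} the case of
arbitrary bodies is left as an open problem. The authors also ask which
parameter of the body governs the threshold. To our knowledge, no body
has been shown to be worse than \eqref{eq:lr} predicts. For fixed $\e$
this leaves the whole range between $1/n$ and $1/\sqrt n$.

We prove that the answer for arbitrary bodies is $\e/n$, up to a
logarithm, even when $\e$ is a constant. More precisely, if $q$
evaluations are allowed, then the least threshold among the bodies with
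$rB\subset K\subset B$ is, up to absolute constants,
\begin{equation}\label{eq:main}
\frac{\e\log q}{n}+r\e^2\sqrt{\frac{\log q}{n}}.
\end{equation}
Here $0\leq r\leq 1/4$, $0<\e\leq 1/40$ and
$(n/\e)^C\leq q\leq e^{cn}$. The case $r=0$ is that of arbitrary
bodies.

The paper is arranged as follows. Section~\ref{sec:decoy} fixes the
model and recalls the usual way of deceiving an algorithm.

Section~\ref{sec:hide} contains the main construction. On a random
polytope, the linear functionals given by the vertices can be told
apart as soon as the noise is somewhat below $n^{-1/2}$. We add to each
of them a convex correction of size about $n^{-1/2}$. The corrected
functions are still Lipschitz and their minimizers are still far apart,
but at every point of the polytope almost all of them agree up to about
$1/n$.

In Section~\ref{sec:bad} we deduce that this polytope tolerates no more
noise than $\e\log q/n$, up to a constant. Together with \cite{blnr},
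this solves the problem of Li and Risteski. We then produce bad bodies
with a prescribed inner ball.

The last two sections show that these examples are optimal, logarithms
included. In Section~\ref{sec:explore} we characterize the number of
evaluations needed on each individual body, up to polynomial factors
and constant changes in $\e$ and $\delta$, by a quantity which does not
refer to algorithms. In Section~\ref{sec:worst} we estimate that
quantity and obtain \eqref{eq:main}. These two sections count
evaluations only, and we make no claim about running time.

\section{Oracles and decoys}\label{sec:decoy}

Throughout, $n\geq2$, the Euclidean norm is $|\cdot|$, logarithms are
natural, and $c,C$ denote positive absolute constants. A convex body is
a compact convex set with nonempty interior. We write $\CC(K)$ for the
set of convex $1$-Lipschitz functions on $K$. A point $x\in K$ is an
$\e$-minimizer of $f$ if $f(x)\leq\min_K f+\e$.

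A \emph{method with $q$ queries} selects $x_1,\dots,x_q\in K$ one after
another, receives a real number after each choice, and returns an
output $x_{q+1}\in K$. Each point is a measurable function of a random
seed and of the numbers already received. To run the method on a Borel
function $\varphi:K\to\R$ is to answer $\varphi(x_i)$ to the query
$x_i$.

\begin{definition}
Let $Q(K,\e,\delta)$ be the least $q$ for which some method with $q$
queries has the following property: whenever $f\in\CC(K)$ and
$\sup_K|\varphi-f|\leq\delta$, the run on $\varphi$ returns an
$\e$-minimizer of $f$ with probability at least $2/3$. The \emph{noise
threshold} of $K$ is
$$
\Delta(K,\e,q)=\sup\{\delta\geq0: Q(K,\e,\delta)\leq q\},
$$
where $\sup\varnothing=0$.
\end{definition}

Note that $Q$ is nondecreasing in $\delta$. Asking for an approximate
minimizer of $\varphi$, as in \cite{lr}, changes $\e$ by at most
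$2\delta$.

The impossibility results in \cite{sv,lr} use an oracle which answers
with a fixed decoy whenever it can. We need this device in the
following form. The decoy does not have to be convex.

\begin{lemma}\label{lem:decoy}
Let $f_1,\dots,f_N\in\CC(K)$ and let $\varphi_0:K\to\R$ be Borel.
Suppose that, for every $x\in K$,
\begin{itemize}
\item[(a)] $|f_j(x)-\varphi_0(x)|>\delta$ for at most $M$ indices $j$;
\item[(b)] $x$ is an $\e$-minimizer of $f_j$ for at most $M$ indices
$j$.
\end{itemize}
If $(q+1)M<2N/3$, then $\Delta(K,\e,q)\leq\delta$.
\end{lemma}

\begin{proof}
Let $\varphi_j$ be equal to $\varphi_0$ where
$|f_j-\varphi_0|\leq\delta$, and to $f_j$ elsewhere. Then
$|\varphi_j-f_j|\leq\delta$. Fix the seed of a method with $q$ queries
and run it on $\varphi_0$. For all but at most $(q+1)M$ indices $j$,
the functions $\varphi_j$ and $\varphi_0$ agree at all the queries and
the output is not an $\e$-minimizer of $f_j$. For such $j$ the run on
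$\varphi_j$ is the same run, and it fails. Averaging over the seed and
over $j$, we find an index for which the probability of success is at
most $(q+1)M/N<2/3$.
\end{proof}

\section{How to hide a linear functional}\label{sec:hide}

In this section $n\geq4$ and $N\geq n^5$ are integers such that
$$
\kappa:=4\sqrt{\frac{\log N}{n}}\leq\frac1{32}.
$$
We consider unit vectors $v_1,\dots,v_N\in\R^n$ satisfying
\begin{equation}\label{eq:incoh}
|\ip{v_i}{v_j}|\leq\kappa\qquad(i\neq j).
\end{equation}
A \emph{representation} of $x\in\R^n$ is a pair
$(a,z)\in\R^N\times\R^n$ such that $x=\sum_ia_iv_i+z$. Its cost is
$\omega(a,z)=\kappa\sum_i|a_i|+|z|$. We define
\begin{align}
\|x\|&=\inf\ \omega(a,z),\label{eq:norm}\\
h_j(x)&=\inf\ \bigl\{4\omega(a,z)-a_j-\ip{v_j}{z}\bigr\},\label{eq:h}
\end{align}
where both infima are over all representations of $x$. The first
formula gives a norm, with
$$
\kappa|x|\leq\|x\|\leq|x|\qquad\text{and}\qquad\|v_j\|\leq\kappa.
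$$
The second gives the corrected version of the functional
$-\ip{v_j}{\cdot}$.

\begin{lemma}\label{lem:h}
Assume \eqref{eq:incoh}.
\begin{itemize}
\item[(a)] One has $3\|x\|\leq h_j(x)+\ip{v_j}{x}\leq5\|x\|$.
\item[(b)] The infimum \eqref{eq:norm} is attained with at most $n$
nonzero coefficients $a_i$. The infimum \eqref{eq:h} is attained with
at most $n$ nonzero coefficients other than $a_j$.
\item[(c)] The function $h_j$ is convex, positively homogeneous and
$5$-Lipschitz for the Euclidean norm, and $h_j(v_j)\leq-7/8$.
\item[(d)] If $|x|\leq1$, then $h_j(x)\leq-1/4$ for at most $32$
indices $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For any representation of $x$,
\begin{equation}\label{eq:identity}
\bigl|\ip{v_j}{x}-a_j-\ip{v_j}{z}\bigr|
=\Bigl|\sum_{i\neq j}a_i\ip{v_j}{v_i}\Bigr|\leq\omega(a,z).
\end{equation}
So the expression in braces in \eqref{eq:h} lies between
$3\omega(a,z)-\ip{v_j}{x}$ and $5\omega(a,z)-\ip{v_j}{x}$.

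(b) Both expressions being minimized are therefore continuous and
coercive, and the infima are attained. Take a minimizer of \eqref{eq:h}
for which $S=\{i\neq j:a_i\neq0\}$ is as small as possible. If
$(v_i)_{i\in S}$ were linearly dependent, we could add multiples of a
dependence relation to $(a_i)_{i\in S}$, keeping $a_j$ and $z$ fixed.
The expression in braces varies affinely until some coefficient
vanishes, so it stays constant by minimality. This would give a smaller
$S$. Hence $|S|\leq n$. The same argument applies to \eqref{eq:norm}.

(c) Adding and scaling representations shows that $h_j$ is sublinear.
The representation $(0,x)$ gives $h_j(x)\leq5|x|$, so $h_j$ is
$5$-Lipschitz. Representing $v_j$ by itself gives
$h_j(v_j)\leq4\kappa-1\leq-7/8$.

(d) Let $J$ be the set of these indices and $k=|J|$. By (a),
$\ip{v_j}{x}\geq1/4$ for $j\in J$. Thus
$k^2/16\leq|\sum_{j\in J}v_j|^2\leq k+k^2/32$, and $k\leq32$.
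\end{proof}

Our aim is the following result.

\begin{proposition}\label{prop:hide}
Let $v_1,\dots,v_N$ be independent and uniformly distributed on the
sphere $S^{n-1}$. With probability at least $1-2N^{-2}$, condition
\eqref{eq:incoh} holds and there is a $5$-Lipschitz function
$h:\R^n\to\R$, with $h(0)=0$, such that for every $x\in\R^n$ the
inequality
$$
|h_j(x)-h(x)|\leq31\kappa\|x\|
$$
holds for all but at most $10n^3$ indices $j$.
\end{proposition}

We would like to regard $h_j(x)$ as a Lipschitz function of $v_j$ and
use concentration of measure. The difficulty is that every $h_j$
depends on all the vectors, and that $x$ may depend on them too. To
deal with this we put some of the vectors aside.

For $I\subset\{1,\dots,N\}$, let $\|x\|_I$ be defined by
\eqref{eq:norm} with $a$ supported in $I$, and set
$$
\Omega_I=\{v\in S^{n-1}:|\ip{v}{v_i}|\leq\kappa\text{ for all }i\in I\}.
$$
For $v\in\Omega_I$ put
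$$
H_I(v,x)=\inf\Bigl\{4\kappa|t|+4\omega(a,z)-t-\ip{v}{z}:\
x=tv+\sum_{i\in I}a_iv_i+z\Bigr\},
$$
again with $a$ supported in $I$. These objects involve only the vectors
$(v_i)_{i\in I}$. If $j\notin I$ and $v_j\in\Omega_I$, then
$H_I(v_j,x)$ is the infimum \eqref{eq:h} restricted to coefficients
supported in $I\cup\{j\}$.

\begin{lemma}\label{lem:lip}
For $v,v'\in\Omega_I$ and $x\in\R^n$,
$$
|H_I(v,x)-H_I(v',x)|\leq15\|x\|_I\,|v-v'|.
$$
\end{lemma}

\begin{proof}
As in \eqref{eq:identity}, the expression defining $H_I(v,x)$ is at
least $4\kappa|t|+3\omega(a,z)-\ip{v}{x}$. Taking $t=0$ and a
representation which attains $\|x\|_I$ gives
$H_I(v,x)\leq5\|x\|_I-\ip{v}{x}$. Hence the infimum is attained, at
some $(t,a,z)$ with
$$
|z|\leq\omega(a,z)\leq\tfrac53\|x\|_I.
$$
Since $v\in\Omega_I$, we have $|\ip{v}{y}|\leq\|y\|_I$ for every $y$.
Therefore
$$
|t|=\Bigl|\Bigl\langle v,x-\sum_{i\in I}a_iv_i-z\Bigr\rangle\Bigr|
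\leq\|x\|_I+\omega(a,z)\leq\tfrac83\|x\|_I.
$$
With $z'=z+t(v-v')$, the triple $(t,a,z')$ is admissible for
$H_I(v',x)$. So
\begin{align*}
H_I(v',x)-H_I(v,x)&\leq4|z'-z|+|\ip{v'}{z'}-\ip{v}{z}|\\
&\leq(5|t|+|z|)\,|v-v'|\leq15\|x\|_I\,|v-v'|.
\end{align*}
Now exchange $v$ and $v'$.
\end{proof}

Each number $h_j(x)$ is certified by at most $n$ other vectors. This
lets us recover independence, in the spirit of sample compression
arguments in learning theory \cite{fw}.

\begin{proof}[Proof of Proposition~\ref{prop:hide}]
We use L\'evy's inequality \cite[Chapter~2]{ms}: if $n\geq4$, the
function $F:S^{n-1}\to\R$ is $\lambda$-Lipschitz with median $m$, and
$v$ is uniform on the sphere, then
$\Prob(|F(v)-m|>\lambda s)\leq2e^{-ns^2/4}$ for $s>0$. In particular,
\begin{equation}\label{eq:levy}
\Prob\bigl(|F(v)-m|>\lambda\kappa\bigr)\leq2N^{-4}.
\end{equation}
Applied to linear functionals, this shows that \eqref{eq:incoh} fails
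with probability at most $N^{-2}$.

\smallskip
\emph{The random event.} Fix a $(1/n)$-net $\mathcal N$ of $S^{n-1}$
with at most $(3n)^n$ points. Take $x\in\mathcal N$ and $2n$ distinct
indices $i_1,j_1,\dots,i_n,j_n$, and let $I$ be the set of all the
other indices. Call this choice \emph{bad} if, for every $k\leq n$, the
vectors $v_{i_k}$ and $v_{j_k}$ belong to $\Omega_I$ and
\begin{equation}\label{eq:bad}
|H_I(v_{i_k},x)-H_I(v_{j_k},x)|>30\kappa\|x\|_I.
\end{equation}
Condition on $(v_i)_{i\in I}$. If $\Omega_I$ is empty, the choice is
not bad. Otherwise, by Lemma~\ref{lem:lip}, $H_I(\cdot,x)$ extends to a
$15\|x\|_I$-Lipschitz function on the sphere. If \eqref{eq:bad} holds,
one of the two values differs from the median of the extension by more
than $15\kappa\|x\|_I$. By \eqref{eq:levy} this has probability at most
$4N^{-4}$, and the $n$ pairs are independent. Thus the probability that
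some choice is bad is at most
$$
(3n)^nN^{2n}(4N^{-4})^n=(12n/N^2)^n\leq N^{-2}.
$$
From now on assume that \eqref{eq:incoh} holds and that no choice is
bad.

\smallskip
\emph{Points of the net.} Let $h_{(1)}(x)\leq\dots\leq h_{(N)}(x)$ be
the numbers $h_j(x)$ in increasing order. Each $h_{(k)}$ is positively
homogeneous and $5$-Lipschitz. Put $R=5n^3$, so that $2R\leq N$. We
claim that
\begin{equation}\label{eq:gap}
h_{(N-R+1)}(x)-h_{(R)}(x)\leq30\kappa\|x\|\qquad(x\in\mathcal N).
\end{equation}
If this fails at $x$, there are disjoint sets $A,A'$ of $R$ indices
each such that $h_j(x)-h_i(x)>30\kappa\|x\|$ for all $i\in A$ and
$j\in A'$. By Lemma~\ref{lem:h}(b), there are sets $S_0,S_1,\dots,S_N$
of at most $n$ indices, with $j\notin S_j$, such that $\|x\|$ is
attained with support in $S_0$ and $h_j(x)$ is attained with support in
$S_j\cup\{j\}$.

Draw $i_1,\dots,i_n$ from $A$ and $j_1,\dots,j_n$ from $A'$, uniformly
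and independently. The probability that some draw lies in $S_0$, or in
$S_l\cup\{l\}$ where $l$ is the result of another draw, is at most
$$
\frac{2n\cdot n+2n(2n-1)(n+1)}{R}=\frac{4n^3+4n^2-2n}{5n^3}<1.
$$
So we can choose the $2n$ indices distinct, and in such a way that
their complement $I$ contains $S_0$ and contains $S_l$ for every chosen
$l$. Then $\|x\|_I=\|x\|$, and every chosen $l$ satisfies
$v_l\in\Omega_I$ and $H_I(v_l,x)=h_l(x)$. This choice is bad, a
contradiction which proves \eqref{eq:gap}.

\smallskip
\emph{Arbitrary points.} If $|x|=1$, approximation by a point of
$\mathcal N$ gives
$$
h_{(N-R+1)}(x)-h_{(R)}(x)\leq30\kappa\|x\|+\frac{30\kappa+10}{n}
\leq31\kappa\|x\|,
$$
because $\kappa\|x\|\geq\kappa^2\geq16/n$. By homogeneity the bound
$31\kappa\|x\|$ holds for all $x$. Take $h=h_{(R)}$. Fewer than
$2R=10n^3$ of the numbers $h_j(x)$ lie outside the interval
$[h_{(R)}(x),h_{(N-R+1)}(x)]$, and the result follows.
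\end{proof}

\section{Bad convex bodies}\label{sec:bad}

Our first example is a random polytope of the kind introduced by
Gluskin \cite{glu} in the study of the Banach--Mazur distance.

\begin{theorem}\label{th:polytope}
Let $n$ and $q$ be integers with $2\leq n\leq q\leq\exp(10^{-5}n)$.
There is an $n$-dimensional symmetric polytope $K\subset B$, with
$2q^5$ vertices, such that
$$
\Delta(K,\e,q)\leq10^4\,\frac{\e\log q}{n}
\qquad(0<\e\leq1/20).
$$
\end{theorem}

\begin{proof}
The hypothesis forces $n>10^4$. Put $N=q^5$. Then $N\geq n^5$ and
$\kappa^2=80\log q/n<32^{-2}$, so Section~\ref{sec:hide} applies.
Choose vectors as in Proposition~\ref{prop:hide} which span $\R^n$, as
they do almost surely, and set
$$
K=\co\{\pm v_1,\dots,\pm v_N\},\qquad f_j=4\e h_j,\qquad
\varphi_0=4\e h.
$$
Each $f_j$ belongs to $\CC(K)$. Since $\|x\|\leq\kappa$ on $K$,
condition (a) of Lemma~\ref{lem:decoy} holds with
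$$
M=10n^3\qquad\text{and}\qquad
\delta=124\e\kappa^2\leq10^4\e\log q/n.
$$
An $\e$-minimizer $x$ of $f_j$ satisfies
$h_j(x)\leq h_j(v_j)+1/4\leq-1/4$, so condition (b) follows from
Lemma~\ref{lem:h}(d). Finally, $(q+1)M\leq20q^4<2N/3$.
\end{proof}

In particular, fix $\e\leq1/20$ and take $q=\lceil n^{\log n}\rceil$.
We obtain one sequence of bodies on which noise of order $\e\log^2n/n$
defeats every method with polynomially many queries. So the second term
of \eqref{eq:lr} is not available for arbitrary bodies, and the noise
level of \cite{blnr} is optimal up to logarithms.

The functions $f_j$ are convex and $1$-Lipschitz on all of $\R^n$. What
makes them hard to minimize is that the queries must stay where
$\|x\|$ is small. This suggests how to obtain a bad body containing a
large ball: we put the difficult part in a face, and make the objective
uninformative away from that face.

\begin{theorem}\label{th:inradius}
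Let $n$ and $q$ be as in Theorem~\ref{th:polytope} and let
$0\leq r\leq1/4$. There is a symmetric convex body $K$ in $\R^{n+1}$,
with $rB\subset K\subset B$, such that
$$
\Delta(K,\e,q)\leq
C\left(\frac{\e\log q}{n}+r\e^2\sqrt{\frac{\log q}{n}}\right)
\qquad(0<\e\leq1/40).
$$
\end{theorem}

\begin{proof}
Keep $N$, $\kappa$ and the vectors of the preceding proof, and let
$$
K=\Bigl\{(x,s)\in\R^n\times\R:\ |x|\leq\tfrac12,\ |s|\leq\tfrac12,\
\|x\|\leq\kappa+4r\bigl(\tfrac12-|s|\bigr)\Bigr\}.
$$
This is a symmetric convex body in the unit ball. It contains $rB$,
because $\|x\|\leq|x|$ and $r\leq1/4$. Write $u=\frac12-s$, so that
$\|x\|\leq\kappa+4ru$ on $K$. Define
\begin{align*}
f_j(x,s)&=\max\{8\e h_j(x),\ u-4\e\},\\
\varphi_0(x,s)&=\max\{8\e h(x),\ u-4\e\}.
\end{align*}
Since $40\e\leq1$, we have $f_j\in\CC(K)$.

On $K$, both $8\e h_j(x)$ and $8\e h(x)$ are at most $20\e$. Hence
$f_j=\varphi_0$ wherever $u\geq24\e$. At the other points
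$\|x\|\leq\kappa+96r\e$. By Proposition~\ref{prop:hide}, condition (a)
of Lemma~\ref{lem:decoy} holds with
$$
M=10n^3\qquad\text{and}\qquad\delta=248\,\e\kappa(\kappa+96r\e).
$$
The point $(v_j/2,1/2)$ lies in $K$, and the value of $f_j$ there is at
most $-7\e/2$. So every $\e$-minimizer $(x,s)$ of $f_j$ has
$h_j(x)\leq-5/16$, and condition (b) follows from
Lemma~\ref{lem:h}(d). It remains to recall that $(q+1)M<2N/3$ and
$\kappa^2=80\log q/n$.
\end{proof}

\section{The exploration number of a convex body}\label{sec:explore}

We turn to positive results. Suppose we believe that the objective is
$f$. How hard is it to notice that it is another convex function, with
a substantially smaller minimum?

\begin{definition}
Let $f,g\in\CC(K)$. We call $g$ an \emph{$\e$-rival} of $f$ if
$\min g\leq\min f-\e$. The \emph{exploration number}
$\Ex(K,\e,\delta)$ is the infimum of those $E\geq1$ for which every
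$f\in\CC(K)$ admits a Borel probability measure $\rho$ on $K$ such that
$$
\rho\{x:|g(x)-f(x)|>\delta\}\geq1/E
$$
for every $\e$-rival $g$ of $f$.
\end{definition}

Measures of this kind were introduced in bandit convex optimization
\cite{bdkp,be,lat}. The proof below adapts to adversarial errors the
combination of minimax duality and the entropy argument of Russo and
Van Roy \cite{rvr} used in those papers. See \cite{fkqr} for a related
general theory with stochastic observations.

\begin{theorem}\label{th:explore}
Let $K\subset B$ be a convex body, $0<\e\leq1$ and
$0<\delta\leq\e/200$. Then
$$
\tfrac23\,\Ex(K,2\e,\delta)-1\ \leq\ Q(K,\e,\delta)\ \leq\
n\delta^{-5}\,\Ex(K,\e/20,7\delta).
$$
\end{theorem}

\begin{proof}
For the first inequality, take a successful method with $q$ queries and
run it on $f\in\CC(K)$. Let $\rho$ be the average of the laws of
$x_1,\dots,x_{q+1}$. Given a $2\e$-rival $g$ of $f$, put
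$D=\{|g-f|>\delta\}$, and let $\varphi$ be $g$ on $D$ and $f$
elsewhere. Then $|\varphi-g|\leq\delta$. If the $q+1$ points all avoid
$D$, the run on $\varphi$ with the same seed is identical, and its
output satisfies $g(x_{q+1})\geq\min f-\delta>\min g+\e$. This has
probability at most $1/3$. Hence $(q+1)\rho(D)\geq2/3$.

For the second inequality, fix a number $E$ which is admissible in the
definition of $\Ex(K,\e/20,7\delta)$.

\smallskip
\emph{Reduction to a finite game.} Choose a $\delta$-net $X\subset K$
with $|X|\leq(3/\delta)^n$, and a point $x_0\in X$. Let $\Psi$ be the
set of all $\psi:X\to\delta\mathbb Z$ which vanish at $x_0$ and are
within $2\delta$, on $X$, of some member of $\CC(K)$. For each
$\psi\in\Psi$ fix such a member $g_\psi$, and a point $y_\psi\in X$
where $\psi$ is least. We have $|g_\psi(x_0)|\leq2\delta$,
$|g_\psi|\leq2+2\delta$ and $|\psi|\leq3$. In particular $\Psi$ is
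finite. The \emph{loss} of an output $x\in X$ is
$\psi(x)-\psi(y_\psi)\in[0,6]$.

Suppose some method with $q$ queries in $X$ has expected loss at most
$\e/4$ for every $\psi\in\Psi$. Given $\varphi$ within $\delta$ of
$f\in\CC(K)$, round $\varphi-\varphi(x_0)$ on $X$ to a nearest multiple
of $\delta$. The resulting $\psi$ is within $2\delta$ of
$f-\varphi(x_0)$, so it belongs to $\Psi$. With probability at least
$2/3$ the loss on $\psi$ is at most $3\e/4$, and then the output
satisfies $f(x)\leq\min f+3\e/4+5\delta\leq\min f+\e$. Thus
$Q(K,\e,\delta)\leq q+1$.

There are finitely many deterministic methods with $q$ queries in $X$,
answers in $\delta\mathbb Z\cap[-3,3]$ and output in $X$. By the
minimax theorem for finite games it suffices to find, for each
probability distribution on $\Psi$, one such method whose mean loss is
at most $\e/4$.

\smallskip
\emph{One informative query.} Let $\psi$ be a random element of $\Psi$,
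and suppose that every fixed output has mean loss greater than $\e/8$.
We claim that for some $x\in X$ the mutual information between $y_\psi$
and $\psi(x)$ is at least
$$
\iota=\frac{\e\delta^2}{1080E}.
$$
Put $p_y=\Prob(y_\psi=y)$ and consider only those $y$ with $p_y>0$. The
functions
$$
\bar g=\E g_\psi,\qquad\bar g_y=\E[g_\psi\mid y_\psi=y]
$$
belong to $\CC(K)$, and $\gamma_y:=\min\bar g-\min\bar g_y\leq3$. A
point of $X$ within $\delta$ of a minimizer of $\bar g$ has mean loss
at most $\sum_yp_y\gamma_y+5\delta$. Hence $\sum_yp_y\gamma_y>\e/10$,
and the points $y$ with $\gamma_y\geq\e/20$ have total mass at least
$\e/60$. For these $y$, the function $\bar g_y$ is an $(\e/20)$-rival
of $\bar g$.

Integrating against the measure $\rho$ associated with $\bar g$, we
find $x'\in K$ such that $|\bar g_y(x')-\bar g(x')|>7\delta$ for a set
of $y$ of mass at least $\e/(60E)$. Take $x\in X$ within $\delta$ of
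$x'$. For the same $y$ we have $|\bar g_y(x)-\bar g(x)|>5\delta$, and
so
$$
\bigl|\E[\psi(x)\mid y_\psi=y]-\E\psi(x)\bigr|>\delta.
$$
Since $|\psi|\leq3$, the conditional and unconditional laws of
$\psi(x)$ are at total variation distance at least $\delta/6$. By
Pinsker's inequality, the relative entropy of the former with respect
to the latter is at least $\delta^2/18$. The mutual information is the
average of these relative entropies with weights $p_y$, which proves
the claim.

\smallskip
\emph{The method.} Given a distribution on $\Psi$, consider at each
stage the conditional law of $\psi$ given the answers received. If some
output has conditional mean loss at most $\e/8$, stop and return it.
Otherwise make the query provided by the claim. After $q$ queries stop
in any case.

Let $p$ be the probability that all $q$ queries are made. The entropy
of $y_\psi$ is initially at most $\log|X|$, and each query made lowers
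it by at least $\iota$ in conditional expectation. Therefore
$pq\iota\leq\log|X|$. With $q=\lceil48n\log(3/\delta)/(\e\iota)\rceil$,
the mean loss is at most $\e/8+6p\leq\e/4$. Since
$200\delta\leq\e\leq1$, we conclude that
$$
Q(K,\e,\delta)\leq2+\frac{51840\,nE\log(3/\delta)}{\e^2\delta^2}
\leq n\delta^{-5}E.
$$
\end{proof}

\section{No convex body is worse}\label{sec:worst}

Let $G$ be a standard Gaussian vector in $\R^n$. If the origin is
interior to $K$, we set
$$
\ell(K)=\E\inf\{t>0:G\in tK\},
$$
and otherwise $\ell(K)=\infty$. If $K\subset B$, then
$\ell(K)\geq\E|G|\geq\sqrt n/2$. If $rB\subset K$ with $r>0$, then
$\ell(K)\leq\sqrt n/r$.

\begin{theorem}\label{th:upper}
There are absolute constants $c,C>0$ such that, for every convex body
$K\subset B$, every $0<\e\leq1$ and every integer $q$ with
$(n/\e)^C\leq q\leq e^n$,
$$
\Delta(K,\e,q)\geq
c\left(\frac{\e\log q}{n}+\frac{\e^2\sqrt{\log q}}{\ell(K)}\right).
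$$
\end{theorem}

The proof rests on two estimates of the exploration number, one for
each term. In both, $K\subset B$ is a convex body, $0<\e\leq1$ and
$1\leq L\leq n$. The first uses the Gibbs measures of simulated
annealing \cite{kv,blnr}.

\begin{lemma}\label{lem:gibbs}
If $\delta=\e L/(8n)$, then $\Ex(K,\e,\delta)\leq5e^{4L}/\delta$.
\end{lemma}

\begin{proof}
Let $f\in\CC(K)$. We may assume $\min f=0$. Let $\rho$ have density
proportional to $e^{-Lf/\delta}$ on $K$. Given an $\e$-rival $g$,
choose $y\in K$ with $g(y)\leq-\e$, and put
$$
D=\{|g-f|>\delta\},\qquad T_tx=(1-t)x+ty,\qquad\theta=\frac L{2n}.
$$
Thus $\theta\leq1/2$ and $\theta\e=4\delta$. For $0\leq t\leq\theta$
the Jacobian of $T_t$ is $(1-t)^n\geq e^{-L}$. So, if
$f(T_tx)\leq f(x)+b\delta$ on a Borel set $A\subset K$, where $b\in\R$,
then
\begin{equation}\label{eq:jac}
\rho(T_tA)\geq e^{-(1+b)L}\rho(A).
\end{equation}
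Moreover, if neither $x$ nor $T_tx$ lies in $D$, the convexity of $g$
gives
\begin{equation}\label{eq:descent}
f(T_tx)\leq(1-t)(f(x)+\delta)-t\e+\delta\leq f(x)+2\delta-t\e.
\end{equation}

Let $m=\lceil1/\delta\rceil$ and $t_k=k\theta/m$. Split $K\setminus D$
into sets $A_1,\dots,A_m,A_\infty$ according to the first
$k\in\{1,\dots,m\}$ for which $T_{t_k}x\in D$, with $A_\infty$
consisting of the points for which there is none.

On $A_\infty$ we have $f(T_\theta x)\leq f(x)-2\delta$ by
\eqref{eq:descent}. Hence \eqref{eq:jac} gives
$\rho(A_\infty)\leq e^{-L}\leq1/2$. If $x\in A_k$ with $k\leq m$, then
\eqref{eq:descent} applies at $t_{k-1}$, and
$|T_{t_k}x-T_{t_{k-1}}x|\leq\delta$. So $f(T_{t_k}x)\leq f(x)+3\delta$,
and \eqref{eq:jac} gives $\rho(A_k)\leq e^{4L}\rho(D)$. Altogether,
$$
\tfrac12\leq(1+me^{4L})\rho(D),
$$
and $2(1+me^{4L})\leq5e^{4L}/\delta$.
\end{proof}

The second estimate uses smoothing on a slightly shrunken body, as in
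\cite{fkm,lr}.

\begin{lemma}\label{lem:gauss}
If $\ell=\ell(K)$ is finite and $\delta=\e^2\sqrt L/(128\ell)$, then
$\Ex(K,\e,\delta)\leq64e^L/\delta^2$.
\end{lemma}

\begin{proof}
Put $\sigma=1/(2\ell)$, $\eta=\e/4$ and $\theta=\eta\sigma\sqrt L/2$.
Then $\theta\leq1/8$ and $\theta\e=8\delta$. By Markov's inequality,
$\sigma G\in K$ with probability at least $1/2$. Let $Z$ have the law
of $\sigma G$ conditioned on this event. For continuous $w:K\to\R$,
write
$$
\tilde w(x)=\E\,w((1-\eta)x+\eta Z)\qquad(x\in K).
$$
Let $\nu_x$ be the law of $(1-\eta)x+\eta\sigma G$. The law of
$(1-\eta)x+\eta Z$ is at most $2\nu_x$.

Given $f\in\CC(K)$, let $x_0$ minimize $\tilde f$, and let $\rho$ be
$\nu_{x_0}$ conditioned on $K$. Let $g$ be an $\e$-rival of $f$, with
minimizer $y$. Then
$$
\tilde g(y)\leq g(y)+2\eta\leq\min f-\e/2\leq\tilde f(x_0)-\e/2.
$$
Put $w=g-f$ and $x_1=(1-\theta)x_0+\theta y$. Since $\tilde g$ is
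convex and $\tilde f(x_1)\geq\tilde f(x_0)$,
$$
\tilde w(x_1)\leq(1-\theta)\tilde w(x_0)-4\delta.
$$
Consequently $|\tilde w(x_i)|\geq2\delta$ for some $i\in\{0,1\}$.

Let $D=\{x\in K:|w(x)|>\delta\}$. We may assume $D\neq K$, and then
$|w|\leq\delta+4$ on $K$, because $w$ is $2$-Lipschitz. It follows that
$2\delta\leq\delta+8\nu_{x_i}(D)$. By the Cauchy--Schwarz inequality
and $|x_i-x_0|\leq2\theta$,
\begin{align*}
\frac{\delta^2}{64}\leq\nu_{x_i}(D)^2
&\leq\nu_{x_0}(D)\int\Bigl(\frac{d\nu_{x_i}}{d\nu_{x_0}}\Bigr)^2d\nu_{x_0}\\
&=\nu_{x_0}(D)\exp\frac{(1-\eta)^2|x_i-x_0|^2}{\eta^2\sigma^2}
\leq e^L\rho(D),
\end{align*}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Put $L=\frac18\log q$, which lies in $[1,n]$ if $C$ is large enough.
Let $\e'=\e/20$ and define $\delta$ by
$$
7\delta=\max\left\{\frac{\e'L}{8n},\
\frac{(\e')^2\sqrt L}{128\,\ell(K)}\right\}.
$$
Then $\e/(1120n)\leq\delta\leq\e/200$. Lemmas~\ref{lem:gibbs} and
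\ref{lem:gauss} give $\Ex(K,\e',7\delta)\leq64e^{4L}\delta^{-2}$. By
Theorem~\ref{th:explore},
$$
Q(K,\e,\delta)\leq64\,n\,(1120n/\e)^7\sqrt q.
$$
Since $n/\e\geq2$, this is at most $q$ when $C$ is a sufficiently large
absolute constant. Hence $\Delta(K,\e,q)\geq\delta$.
\end{proof}

We can now give the formula announced in the Introduction.

\begin{corollary}\label{cor:main}
There are absolute constants $c,C>0$ with the following property. Let
$0\leq r\leq1/4$ and $0<\e\leq1/40$, let $q$ be an integer with
$(n/\e)^C\leq q\leq e^{cn}$, and put
$$
\Lambda=\frac{\e\log q}{n}+r\e^2\sqrt{\frac{\log q}{n}}.
$$
Then
$$
c\Lambda\ \leq\ \inf_{rB\subset K\subset B}\Delta(K,\e,q)\ \leq\
C\Lambda,
$$
where $K$ ranges over convex bodies in $\R^n$, or only over symmetric
ones. The infimum over all convex bodies $K\subset B$ lies between
$c\e\log q/n$ and $C\e\log q/n$.
\end{corollary}

\begin{proof}
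The lower estimates follow from Theorem~\ref{th:upper} and
$1/\ell(K)\geq r/\sqrt n$. The upper estimates follow from
Theorem~\ref{th:inradius}, applied with $n-1$ in place of $n$.
\end{proof}

The inradius determines the worst case, but it does not determine the
threshold of an individual body. The cube $K=n^{-1/2}[-1,1]^n$ has
inradius $n^{-1/2}$ and $\ell(K)\leq\sqrt{2n\log(2n)}$. By
Theorem~\ref{th:upper} it tolerates noise of order $\e^2/\sqrt n$ with
polynomially many queries. The body of Theorem~\ref{th:inradius} with
$r=n^{-1/2}$ contains a ball just as large and tolerates only noise of
order $\e\log q/n$. Theorem~\ref{th:explore} does describe individual
bodies, but through an extremal problem. So the following part of the
second question in \cite{lr} remains open.

\begin{question}
Can $\Ex(K,\e,\delta)$ be expressed, up to polynomial factors and
constant changes in $\e$ and $\delta$, through classical geometric
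parameters of $K$?
\end{question}

\end{document}
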